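\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ph}{\varphi}
\newcommand{\scal}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\title[Steklov eigenvalues of polyhedra]{Steklov eigenvalues of polyhedra:\\ the heat trace and the audibility of edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Steklov heat trace of an arbitrary Lipschitz polyhedron in $\R^d$, $d \ge 3$, is expanded beyond its constant term. Each face of dimension $k$, vertices included, contributes a multiple of $t^{-k}$, and no logarithms appear up to this order. This answers a question of Girouard, Lagac\'e, Polterovich and Savo. The constant term is expressed through the Neumann and Dirichlet heat traces. As an application, we prove that no convex polyhedron in $\R^3$ has the Steklov spectrum of a smooth domain.
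\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $\Omega \subset \R^d$, $d \ge 3$, be a bounded Lipschitz domain with outer normal $\nu$. We consider the Steklov problem
\[
 \Delta u = 0 \quad \text{in } \Omega, \qquad \partial_\nu u = \lambda u \quad \text{on } \partial\Omega ,
\]
its eigenvalues $0 = \lambda_0 < \lambda_1 \le \lambda_2 \le \dots$, and the heat trace $Z(t) = \sum_n e^{-t \lambda_n}$. We call $\Omega$ a \emph{polyhedron} if $\partial\Omega$ lies in finitely many hyperplanes. The $k$-dimensional measure of a $k$-dimensional face $F$ is denoted by $|F|$, with $|F| = 1$ for a vertex.

\begin{theorem}
\label{th:trace}
For every polyhedron there is a number $b$ such that, as $t \searrow 0$,
\begin{equation}
\label{eq:main}
 Z(t) = \sum_{k = 0}^{d - 1} a_k t^{-k} + b t + o(t) , \qquad a_k = \sum_{\dim F = k} \kappa(F) |F| ,
\end{equation}
where $\kappa(F)$ depends only on the tangent cone of $\Omega$ along $F$. If $\Omega$ is convex, then $o(t)$ can be replaced by $O(t^2)$.
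\end{theorem}

\begin{theorem}
\label{th:hear}
A convex polyhedron in $\R^3$ and a bounded domain in $\R^3$ with $C^\infty$ boundary never have the same Steklov eigenvalues, counted with multiplicity.
\end{theorem}

The smooth domain in Theorem~\ref{th:hear} need not be convex, and its boundary may be disconnected and of any genus. The two spectra are separated by the coefficient of $t^2 \log t$ in $Z(t)$, unless all boundary components are round spheres. This is why we need the remainder $O(t^2)$ in Theorem~\ref{th:trace}.

We also show that the total contribution of the vertices is
\begin{equation}
\label{eq:a0}
 a_0 = 2 (c_N - c_D) ,
\end{equation}
where $c_N$ and $c_D$ are the constant terms of the heat traces of the Neumann and Dirichlet Laplace operators in $\Omega$. When $d = 3$ and $\alpha_F$ is the interior angle at an edge $F$, the other two coefficients are
\begin{equation}
\label{eq:a1}
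 a_2 = \frac{|\partial\Omega|}{2 \pi} \, , \qquad a_1 = \sum_{\dim F = 1} c(\alpha_F) |F| , \qquad c(\alpha) = \frac{1}{\pi} \int_0^\infty \Bigl( \frac{\tanh \pi \xi}{\tanh \alpha \xi} - 1 \Bigr) d\xi .
\end{equation}

\bigskip

Our approach comes from the work of Kwa\'snicki~\cite{K} on the fractional Laplace operator in an interval, which builds on~\cite{KKMS}. There the interval is replaced near each endpoint by a half-line, the half-line solutions are joined by a cutoff function, and the error caused by non-locality is estimated separately. We replace half-lines by tangent cones, and we join semigroups instead of single eigenfunctions. The cones cannot be solved explicitly, so their invariance under dilations is used instead.

The error made by a cutoff is analysed in Section~\ref{sec:aux}, and cones are treated in Section~\ref{sec:cones}. Section~\ref{sec:approx} compares the semigroups of two domains. Theorem~\ref{th:trace} and formulae~\eqref{eq:a0}, \eqref{eq:a1} are proved in Section~\ref{sec:trace}, and Theorem~\ref{th:hear} in Section~\ref{sec:hear}. Section~\ref{sec:further} contains examples and a version of Theorem~\ref{th:trace} for the fractional Laplace operator.

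\bigskip

For the Laplace operator, expansions in polygons and polyhedra go back to Fedosov~\cite{F} and Kac~\cite{Kac}, see also~\cite{BS, NRS}. Locality and scaling on cones are standard tools there, see~\cite{Ch}. Lu and Rowlett~\cite{LR} showed that corners of a simply connected drum can be heard.

The Steklov heat trace of smooth domains was studied by Polterovich and Sher~\cite{PS} and by Liu~\cite{Liu}. In the plane, Levitin, Parnovski, Polterovich and Sher~\cite{LPPS} found the asymptotics of Steklov eigenvalues of polygons by joining solutions in sectors. In higher dimensions, two-term laws for the counting function were obtained by Girouard, Lagac\'e, Polterovich and Savo~\cite{GLPS} for cuboids, by Ivrii~\cite{I} for smooth reflex edges under a non-periodicity condition, and by Park~\cite{P} for the regular tetrahedron. Ivrii also treats Riesz means for smooth edges. These works concern the contribution of the edges, and we claim no novelty for~\eqref{eq:a1}.

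In the introduction of~\cite{GLPS} the authors ask for the expansion of the Steklov heat trace of polyhedra, and whether it carries information about faces of lower dimension. Theorem~\ref{th:trace} and Proposition~\ref{prop:examples} below answer this question. We know of no earlier result which reaches the vertices of a general polyhedron, or which separates all convex polyhedra from smooth domains.

\bigskip

We now fix the definitions. Near each $x \in \overline{\Omega}$ a polyhedron coincides with $x + T_x$, where $T_x$ is an open cone, the \emph{tangent cone}. Its \emph{spine} is the linear space $L_x = \{v : T_x + v = T_x\}$. The \emph{faces} of dimension $k$ are the connected components of $\{x \in \overline{\Omega} : \dim L_x = k\}$. There are finitely many of them, $T_x$ is constant on each, and $\Omega$ is the only face of dimension $d$. The same terms apply to tangent cones themselves. Note that in a cone, the tangent cone at a point outside the spine has a strictly larger spine.

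In Sections~\ref{sec:aux} and~\ref{sec:approx}, a \emph{domain} is either a bounded Lipschitz domain, or a translate of the tangent cone of a polyhedron at a boundary point. Let $\W$ be the space of $u \in L^{2d/(d-2)}(\Omega)$ with $\nabla u \in L^2(\Omega)$, and let $Q$ consist of those $f \in L^2(\partial\Omega)$ which are traces of functions in $\W$. For $f \in Q$, let $P f \in \W$ be the harmonic extension, and put
\[
 \E(f, g) = \int_\Omega \nabla P f \cdot \nabla P g , \qquad \|f\|_Q^2 = \E(f, f) + \|f\|_2^2 .
\]
In this integral, one of $Pf$, $Pg$ can be replaced by any function in $\W$ with the same trace. The Dirichlet form $\E$ defines the Dirichlet-to-Neumann operator $\Lambda$ and the semigroup $S(t) = e^{-t \Lambda}$ on $L^2(\partial\Omega)$. For bounded $\Omega$ we have $Z(t) = \Tr S(t)$.

\begin{notation}
Two domains \emph{agree} in an open set $U$ if $\Omega_1 \cap U = \Omega_2 \cap U$. Objects attached to $\Omega_i$ then carry the index $i$, and functions supported in $U$ are regarded as defined on either boundary. We write $\|\cdot\|_{\mathrm{tr}}$ for the trace norm. Constants $C$ may depend on the domains and cutoffs, but not on time.
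\end{notation}

\section{Auxiliary estimates}
\label{sec:aux}

We use three known facts.

(A) The trace Sobolev inequality implies that $S(t)$ has a kernel bounded by $C t^{1 - d}$ for $t \le 1$, see~\cite[Section~2.4]{D}. Hence $\ph S(t)$ is a Hilbert--Schmidt operator for $\ph \in C_c^\infty(\R^d)$, and
\begin{equation}
\label{eq:rough}
 \|\psi S(t) \ph\|_{\mathrm{tr}} \le C t^{1 - d} , \qquad \ph, \psi \in C_c^\infty(\R^d), \quad t \le 1 .
\end{equation}

(B) Let $h \in L^2(\Omega)$ vanish outside a fixed ball, and let $w \in \W$ solve $-\Delta w = h$ with zero trace. Then $\|\partial_\nu w\|_{L^2(\partial\Omega)} \le C \|h\|_2$. If $\Omega$ is convex, then also $\|\nabla w\|_{H^1(\Omega)} \le C \|h\|_2$. For bounded domains, see~\cite[Chapter~5]{N} and~\cite[Theorem~3.2.1.2]{G}. For a cone, split $w$ by a dyadic partition of unity. By Hardy's inequality, the Laplacian of the piece at a large distance $r$ from the apex has norm at most $C r^{-1} \|h\|_2$. By scaling, this piece contributes at most $C r^{-1/2} \|h\|_2$ to $\partial_\nu w$ and $C r^{-1} \|h\|_2$ to $\nabla^2 w$, and these bounds are summable.

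(C) If $\Omega$ is a bounded Lipschitz domain and $\chi$ is a Lipschitz function, then $\Lambda \chi - \chi \Lambda$ is bounded on $L^2(\partial\Omega)$. This is a theorem of Shen~\cite{Sh}.

\medskip

To treat both parts of Theorem~\ref{th:trace} at once, we let $X = L^2(\partial\Omega)$ in the \emph{general case}, and $X = Q$ in the \emph{convex case}, in which all domains under comparison are convex. Let $X'$ be the dual space with respect to the $L^2$ pairing.

\begin{lemma}
\label{lem:poisson}
For every ball $B$ we have $\|P f\|_{L^2(\Omega \cap B)} \le C \|f\|_{X'}$ for $f \in Q$.
\end{lemma}

\begin{proof}
With $h$ and $w$ as in (B), Green's formula gives $\int_\Omega h \, P f = -\scal{f, \partial_\nu w}$. So it is enough to show that $\|\partial_\nu w\|_X \le C \|h\|_2$. In the general case this is (B). In the convex case we may assume that $h \ge 0$. Then $w \ge 0$, and on the boundary $\nabla w$ is normal and points inwards. Thus $-\partial_\nu w$ is the trace of $|\nabla w|$, whose norm in $H^1(\Omega)$ is at most $C \|h\|_2$.
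\end{proof}

A bilinear form on $Q_1 \times Q_2$ is called \emph{negligible} if it can be written as
\begin{equation}
\label{eq:negl}
 V(f, g) = \sum_j \scal{f, v_j} \scal{g, w_j} , \qquad \sum_j \|v_j\|_{X_1} \|w_j\|_{X_2} < \infty .
\end{equation}
Such a form is given by a trace class operator. A \emph{multiplier} is a smooth function on $\R^d$ which is constant outside a compact set. Multipliers act boundedly on $X$. Those compactly supported in a set where the domains agree also act boundedly between $X_1$ and $X_2$. Hence, inserting them in either argument keeps a form negligible.

\begin{lemma}
\label{lem:comm}
Suppose that $\Omega_1$ and $\Omega_2$ agree in $U$. Let $\chi, \psi \in C_c^\infty(U)$, where $0 \le \chi \le 1$ and $\psi = 1$ near the closure of $\{0 < \chi < 1\}$. Then the form
\[
 R(f, g) = \E_2(\chi f, g) - \E_1(f, \chi g) , \qquad f \in Q_1, \; g \in Q_2 ,
\]
is bounded in $L^2$ norms, and $R(f, g) - R(\psi f, \psi g)$ is negligible.
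\end{lemma}

\begin{proof}
Let $\eta \in C_c^\infty(U)$, $u = P_1 f$ and $v = P_2 g$. Using $\eta u$ and $\eta v$ as extensions of $\eta f$ and $\eta g$, we get
\begin{equation}
\label{eq:green}
 \E_2(\eta f, g) - \E_1(f, \eta g) = \int_{\Omega_1 \cap U} \nabla \eta \cdot (u \nabla v - v \nabla u) .
\end{equation}
Let $\xi$ be a multiplier which vanishes near $\supp \nabla \eta$. In a neighbourhood of this set $P_1(\xi f)$ has zero boundary values, so its modulus, extended by zero, is subharmonic there. By Lemma~\ref{lem:poisson}, in a smaller neighbourhood $O$ we have the pointwise bound $|P_1(\xi f)| \le C \|f\|_{X_1'}$. Therefore $f \mapsto P_1(\xi f)$ is a Hilbert--Schmidt operator from $X_1'$ to $L^2(\Omega_1 \cap O)$. By Caccioppoli's inequality, so is the map which sends $f$ to the restriction of $\nabla P_1(\xi f)$ to $\supp \nabla \eta$. The same applies to $P_2$.

It follows that~\eqref{eq:green}, evaluated at $(\xi f, \zeta g)$, is negligible whenever the multipliers $\xi$, $\zeta$ vanish near $\supp \nabla \eta$. In particular, the following forms are negligible:
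\begin{enumerate}
\item[(a)] $\E_i(\xi f, \zeta g)$, when $\xi$ has compact support, disjoint from that of $\zeta$ (take both domains equal to $\Omega_i$, with $\eta = 1$ near $\supp \xi$ and $\eta = 0$ near $\supp \zeta$);
\item[(b)] $\E_2(\xi f, \zeta g) - \E_1(\xi f, \zeta g)$, when $\xi, \zeta \in C_c^\infty(U)$ (take $\eta = 1$ near both supports).
\end{enumerate}

Write $1 - \psi = \xi_0 + \xi_1$, where $\xi_1 = (1 - \psi) \chi$. Then $\chi = 0$ near $\supp \xi_0$ and $\chi = 1$ near $\supp \xi_1$. Hence
\begin{align*}
 R(\xi_0 f, g) & = -\E_1(\xi_0 f, \chi g) , \\
 R(\xi_1 f, g) & = \E_2(\xi_1 f, (1 - \chi) g) + \bigl( \E_2(\xi_1 f, \chi g) - \E_1(\xi_1 f, \chi g) \bigr) .
\end{align*}
By (a) and (b), $R((1 - \psi) f, g)$ is negligible. By symmetry, so is $R(\psi f, (1 - \psi) g)$. This proves the second claim.

Finally, choose a bounded Lipschitz domain $\Omega_3$ which agrees with $\Omega_1$ near $\supp \psi$. By (b) in the general case, $R(\psi f, \psi g)$ differs by a bounded form from $\E_3(\chi \psi f, \psi g) - \E_3(\psi f, \chi \psi g)$. The latter is bounded by (C).
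\end{proof}

\section{Estimates for cones}
\label{sec:cones}

In this section $d \ge 1$ is arbitrary. Given a polyhedron or a cone, we say that $\ph \in C_c^\infty(\R^d)$ is \emph{admissible} if every boundary point $x$ has a neighbourhood in which $\nabla \ph$ takes values in $L_x$. Thus, close to a face, $\ph$ varies only along that face. This restriction keeps logarithms out of the local expansions.

\begin{lemma}
\label{lem:adm}
For every $x \in \R^d$ there are admissible functions $\chi \ge 0$ with $\chi(x) > 0$ and with arbitrarily small support.
\end{lemma}

\begin{proof}
This is clear if $x$ is not on the boundary. For boundary points we use induction on $m = d - \dim L_x$, in all dimensions at once. Let $x = 0$ and $T_x = \Sigma \times L_x$ with $\Sigma \subset \R^m$, and denote the corresponding coordinates by $(y, z)$. The induction hypothesis applies to $\Sigma$ at all points $y \ne 0$. A finite sum therefore gives an admissible $\psi \ge 0$ for $\Sigma$ which vanishes near $0$ and is positive on the unit sphere. The function
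\[
 \Phi(y) = \int_1^\infty \psi(s y) \, \frac{ds}{s} \Bigm/ \int_0^\infty \psi(s y) \, \frac{ds}{s} \, , \qquad \Phi(0) = 1 ,
\]
equals $1$ near $0$, has compact support, and is admissible for $\Sigma$. Take $\chi(y, z) = \Phi(y / \varepsilon) \beta(z)$, with a small $\varepsilon$ and a narrow bump function $\beta$.
\end{proof}

Dividing finitely many such functions by their sum, we can split any admissible function into admissible pieces subordinate to a given open cover.

Let $\RR$ be one of the following classes of functions of $t \searrow 0$: those of the form $b t + o(t)$; those of the form $b t + O(t^2)$; or those which are $O(t^a)$, for a fixed $a > 0$. Each class is preserved by the averaging operation
\begin{equation}
\label{eq:avg}
 \rho(t) \longmapsto \int_0^1 \rho(u t) \, u^{k - 1} du , \qquad k = 0, 1, 2, \dots
\end{equation}

\begin{lemma}
\label{lem:glue}
Let $\Omega$ be a polyhedron, and let $D$ range over $\Omega$ and the translates of its tangent cones. Suppose that signed Radon measures $\mu_t^D$ on $\overline{D}$, $t > 0$, have the following properties.
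\begin{enumerate}
\item[(i)] If a map $x \mapsto x_0 + s x$, $s > 0$, takes a cone $D$ to $D'$, then it takes $\mu_t^D$ to $\mu_{s t}^{D'}$.
\item[(ii)] If $D$ and $D'$ agree in $U$ and $\ph \in C_c^\infty(U)$, then $\mu_t^D(\ph) - \mu_t^{D'}(\ph) \in \RR$.
\end{enumerate}
Then there are numbers $\kappa(F)$, determined by the tangent cone along $F$, such that
\begin{equation}
\label{eq:glue}
 \mu_t^D(\ph) - \sum_F \kappa(F) \, t^{-\dim F} \int_F \ph \; \in \; \RR
\end{equation}
for all $D$ and all admissible $\ph$, the sum running over the faces of $D$. If $\RR$ is the class $O(t^a)$ and \textup{(ii)} holds uniformly in an additional parameter, then so does~\eqref{eq:glue}.
\end{lemma}

\begin{proof}
We first consider cones, by descending induction on the dimension $k$ of the spine $L$. If $k = d$, then $D = \R^d$, and by (i), $\mu_t^D$ is a constant multiple of $t^{-d} dx$.

Let $k < d$ and $D = \Sigma \times L$, with coordinates $(y, z)$. Suppose that $\ph$ vanishes near $L$. Split it into admissible pieces, each supported either off $\overline{D}$ or in a ball where $D$ agrees with a cone with a larger spine. Then~\eqref{eq:glue} follows from (ii) and the induction hypothesis.

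For an arbitrary admissible $\ph$, let $\Phi(y) = \int_L \ph(y, z) dz$. This function is admissible for $\Sigma$, and in particular it is constant near $0$. By (i), and since every face of $D$ is invariant under dilations and under translations along $L$, there is a signed Radon measure $\omega$, independent of $t$ and $\ph$, such that
\[
 t^k \Bigl( \mu_t^D(\ph) - \sum_{F \ne L} \kappa(F) \, t^{-\dim F} \int_F \ph \Bigr) = \int \Phi(t y) \, \omega(dy) =: g_\Phi(t) .
\]
We have $t g_\Phi'(t) = g_\Psi(t)$, where $\Psi = y \cdot \nabla \Phi$. The function $\Psi$ vanishes near $0$. It is admissible, because $\partial_v \Psi = \partial_v \Phi + y \cdot \nabla \partial_v \Phi$ for every vector $v$. The previous case, applied to $\Psi(y) \beta(z)$ with $\int \beta = 1$, gives $g_\Psi(t) = t^k \rho(t)$ with $\rho \in \RR$. Hence $g_\Phi(0+)$ exists, and
\[
 g_\Phi(t) = g_\Phi(0+) + t^k \int_0^1 \rho(u t) \, u^{k - 1} du .
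\]
The limit $g_\Phi(0+)$ is linear in $\Phi$. It vanishes when $\Phi(0) = 0$, again by the previous case. So it equals $\kappa(L) \Phi(0) = \kappa(L) \int_L \ph$ for some number $\kappa(L)$. This proves~\eqref{eq:glue} for $D$.

For $D = \Omega$ we use a partition of unity and (ii) once more. The remainder in~\eqref{eq:glue} is built from finitely many differences of type (ii) by sums and averages~\eqref{eq:avg}, with test functions which do not depend on the measures. This gives the uniformity.
\end{proof}

\section{Approximation to the semigroup}
\label{sec:approx}

In the setting of Lemma~\ref{lem:comm}, let $R$ also denote the bounded operator with $\scal{R f, g} = R(f, g)$. Differentiation of $\scal{\chi S_1(s) f, S_2(t - s) g}$ in $s$ yields
\begin{equation}
\label{eq:duhamel}
 \chi S_1(t) - S_2(t) \chi = \int_0^t S_2(t - s) \, (\psi R \psi + V) \, S_1(s) \, ds ,
\end{equation}
where $V = R - \psi R \psi$ is the operator of a negligible form.

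\begin{lemma}
\label{lem:off}
Let $\ph, \zeta \in C_c^\infty(\R^d)$ have disjoint supports, and let $N \ge 0$ be an integer. For $t \le 1$ we have $\zeta S(t) \ph = A(t) + B(t)$, where $\|A(t)\|_{\mathrm{tr}} \le C t$ and $\|B(t)\| \le C t^N$.
\end{lemma}

\begin{proof}
For $N = 0$ take $A = 0$. For the induction step, choose $\chi = 1$ on $\supp \zeta$ and $\psi = 1$ near $\supp \chi$, both vanishing near $\supp \ph$. Formula~\eqref{eq:duhamel} with $\Omega_1 = \Omega_2$ gives
\[
 \zeta S(t) \ph = \int_0^t \zeta S(t - s) \psi R \, \bigl( \psi S(s) \ph \bigr) ds + \int_0^t \zeta S(t - s) V S(s) \ph \, ds .
\]
The last integral has trace norm $O(t)$. In the first one, apply the induction hypothesis to $\psi S(s) \ph$.
\end{proof}

Define the measure $\mu_t^\Omega$ on $\partial\Omega$ by $\mu_t^\Omega(\ph) = \Tr (S(t/2) \ph S(t/2))$. By (A), it has a bounded density.

\begin{lemma}
\label{lem:local}
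Suppose that $\Omega_1$ and $\Omega_2$ agree in $U$, and let $\ph \in C_c^\infty(U)$. Then for some $b$,
\[
 \mu_t^{\Omega_1}(\ph) - \mu_t^{\Omega_2}(\ph) = b t + o(t) .
\]
In the convex case the error is $O(t^2)$.
\end{lemma}

\begin{proof}
Take $\zeta \in C_c^\infty(U)$ equal to $1$ on $\supp \ph$. Choose $\chi$ and $\psi$ as in Lemma~\ref{lem:comm}, with $\chi = 1$ and $\psi = 0$ near $\supp \zeta$. Since $\mu_t^{\Omega_i}(\ph) = \Tr (\zeta S_i(t) \ph)$, formula~\eqref{eq:duhamel} shows that the difference in question is $\int_0^t (I(s) + J(s)) ds$, where
\[
 I(s) = \Tr \bigl( \zeta S_2(t - s) \psi \; R \; \psi S_1(s) \ph \bigr) , \qquad J(s) = \Tr \bigl( \zeta S_2(t - s) V S_1(s) \ph \bigr) .
\]

Let $s \ge t/2$. Then $\psi S_1(s) \ph$ has bounded operator norm, and its trace norm is at most $C t^{1 - d}$ by~\eqref{eq:rough}. Splitting $\zeta S_2(t - s) \psi$ as in Lemma~\ref{lem:off} with $N = d$, we get $|I(s)| \le C t + C t^d t^{1 - d}$. For $s \le t/2$ we exchange the roles of the two factors. Hence $I$ contributes $O(t^2)$.

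With $V$ written as in~\eqref{eq:negl}, we have
\[
 J(s) = \sum_j \scal{\ph S_1(s) v_j, S_2(t - s) w_j} .
\]
Let $b = \sum_j \scal{\ph v_j, w_j}$. By dominated convergence, $J(s) \to b$ as $t \searrow 0$, uniformly in $s \in (0, t)$. This settles the general case. In the convex case we write
\[
 J(s) - b = \sum_j \scal{(S_1(s) - 1) v_j, \ph S_2(t - s) w_j} + \sum_j \scal{\ph v_j, (S_2(t - s) - 1) w_j} .
\]
By the spectral theorem, $|\scal{(S(s) - 1) f, g}| \le s \|f\|_Q \|g\|_Q$, and $S(s)$ is a contraction on $Q$. Since $\ph$ acts boundedly between $Q_1$ and $Q_2$, we obtain
\[
 |J(s) - b| \le C t \sum_j \|v_j\|_{Q_1} \|w_j\|_{Q_2} \le C t . \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{th:trace} and values of the coefficients}
\label{sec:trace}

The measures $\mu_t$ of the previous section (with $\mu_t = 0$ for $\R^d$) satisfy condition (i) of Lemma~\ref{lem:glue}, because a dilation by $s$ divides $\Lambda$ by $s$. Condition (ii) is Lemma~\ref{lem:local}; note that tangent cones of a convex polyhedron are convex. Theorem~\ref{th:trace} is now~\eqref{eq:glue} with $\ph = 1$ near $\overline{\Omega}$. \qed

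\medskip

In a half-space $S(t)$ is the Poisson semigroup, so $a_{d - 1} = \Gamma(\frac{d}{2}) \pi^{-d/2} |\partial\Omega|$. To find the other coefficients, we pass to the Laplace operator in $\Omega$. For smooth boundaries, relations like~\eqref{eq:a0} follow from the gluing formula for determinants, see~\cite{BFK, KL}. Our argument uses Brownian loops instead, in the spirit of~\cite{LJ}.

Consider the reflected Brownian motion in $\overline{\Omega}$ with generator $\Delta$, see~\cite{BH}. Its transition density satisfies $p_\tau(x, y) \le C \tau^{-d/2} \exp(-|x - y|^2 / (C \tau))$ for $\tau \le 1$. Let $\mathbf{E}_y^\tau$ be the integral over bridges from $y$ to $y$ of duration $\tau$, with total mass $p_\tau(y, y)$. Let $\ell$ be the total boundary local time of the bridge, with the surface measure as its Revuz measure. The weight $e^{-\sigma \ell}$ produces the heat kernel $p_\tau^\sigma$ for the Robin condition $\partial_\nu u + \sigma u = 0$. Define measures $m_s$ on $[0, \infty)$ by
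\[
 m_s(h) = \int_\Omega \mathbf{E}_y^{s^2} h(\ell / s) \, dy .
\]
Thus $m_s([0, \infty))$ and $m_s(\{0\})$ are the Neumann and Dirichlet heat traces at time $s^2$.

\begin{proposition}
\label{prop:loops}
There are signed measures $\vartheta_0, \dots, \vartheta_d$ on $[0, \infty)$ such that for every $a > 0$,
\begin{equation}
\label{eq:ms}
 m_s = \sum_{k = 0}^d s^{-k} \vartheta_k + O(s^a) , \qquad s \searrow 0 ,
\end{equation}
in the total variation norm with weight $(1 + x)^d$. Moreover,
\begin{equation}
\label{eq:ak}
 a_k = 2 \int_{(0, \infty)} x^k \, \vartheta_k(dx) , \qquad k = 0, \dots, d - 1 .
\end{equation}
In particular, \eqref{eq:a0} holds.
\end{proposition}

\begin{proof}
For $|h(x)| \le (1 + x)^d$ we apply Lemma~\ref{lem:glue} to the measures $\mathbf{E}_y^{s^2} h(\ell / s) \, dy$. Condition (i) is Brownian scaling. If two domains agree in $U$, then bridges which stay in $U$ contribute equally for both. By the Gaussian bound and the strong Markov property, the remaining bridges from $y \in \supp \ph$ have mass $O(\exp(-1 / (C s^2)))$. The Gaussian bound and Kac's moment formula also give $\mathbf{E}_y^{s^2} (1 + \ell / s)^{2d} \le C s^{-d}$. By the Cauchy--Schwarz inequality, (ii) holds with error $O(s^a)$, uniformly in $h$.

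This gives~\eqref{eq:ms} with linear functionals $\vartheta_k$. They are measures of finite weighted norm, since $\vartheta_k$ is the limit in this norm of $s^k$ times a fixed linear combination of $m_s, m_{2s}, \dots, m_{(d + 1) s}$.

For $N \ge 1$, Kac's moment formula, the semigroup property and cyclic symmetry give
\begin{equation}
\label{eq:kac}
 \int_\Omega \mathbf{E}_y^\tau (\ell^N e^{-\sigma \ell}) \, dy = (N - 1)! \, \tau \int_{\tau_1 + \dots + \tau_N = \tau} \int_{(\partial\Omega)^N} \prod_{i = 1}^N p^\sigma_{\tau_i}(x_i, x_{i + 1}) ,
\end{equation}
where $x_{N + 1} = x_1$, and the outer integral is with respect to $d\tau_1 \dots d\tau_{N - 1}$. For $\sigma > 0$, the kernel of $(\Lambda + \sigma)^{-1}$ is the Robin Green function $\int_0^\infty p_\tau^\sigma d\tau$, restricted to the boundary. Take $N = 2d$ and $h(u) = u^N e^{-u}$, and integrate~\eqref{eq:kac} against $\sigma^N d\tau / \tau$. All integrands are non-negative, and we get
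\begin{equation}
\label{eq:loops}
 (N - 1)! \, \sigma^N \Tr (\Lambda + \sigma)^{-N} = 2 \int_0^\infty \int h(\sigma s x) \, m_s(dx) \, \frac{ds}{s} \, .
\end{equation}

Let $\sigma \to \infty$. The left-hand side is $\int_0^\infty h(\sigma t) Z(t) \, dt / t$. By Theorem~\ref{th:trace}, it equals $\sum_k (N - k - 1)! \, a_k \sigma^k + o(1)$.

On the right-hand side, $h(\sigma s x)$ is bounded and tends to $0$ pointwise. The part $s > 1$ tends to $0$: for $\sigma \ge 2$ we have $h(\sigma s x) \le C e^{-s x}$, and $\int e^{-s x} m_s(dx)$ is the Robin heat trace with parameter $1$ at time $s^2$, which decays exponentially. For $s < 1$ we insert~\eqref{eq:ms}; the remainder contributes $o(1)$ by dominated convergence. The term with $k = 0$ tends to $2 (N - 1)! \, \vartheta_0((0, \infty))$. In a term with $k \ge 1$ we may extend the integral to all $s > 0$, with an error $o(1)$. It then becomes $2 (N - k - 1)! \, \sigma^k \int x^k \vartheta_k(dx)$. Comparison of the two sides proves~\eqref{eq:ak}.
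\end{proof}

We now derive~\eqref{eq:a1}. Let $d = 3$. By~\eqref{eq:kac} with $N = 1$ and $\sigma = 0$,
\[
 \int x \, m_s(dx) = s \int_{\partial\Omega} p_{s^2}(y, y) \, dy .
\]
As above, Lemma~\ref{lem:glue} applies to the boundary measures $s \, p_{s^2}(y, y) \, dy$. On the boundary of a wedge of angle $\alpha$, at distance $r$ from the edge, we have $p_{s^2}(y, y) = (4 \pi)^{-1/2} s^{-3} q(r / s)$. Here $q$ is the diagonal of the Neumann heat kernel of the plane sector at time $1$, restricted to a side. Counting both sides, we find that the coefficient of the edge is $\pi^{-1/2} I_\alpha$, where $I_\alpha = \int_0^\infty (q(r) - \frac{1}{2 \pi}) dr$. By~\eqref{eq:ak}, $a_1 = 2 \pi^{-1/2} \sum_F I_{\alpha_F} |F|$.

The Neumann Green function of $1 - \Delta$ in the sector is given by the classical Kontorovich--Lebedev formula, see e.g.~\cite{NRS}. For points $r$, $r'$ on the same side it reads
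\[
 \frac{2}{\pi^2} \int_0^\infty K_{i \xi}(r) K_{i \xi}(r') \sinh(\pi \xi) \coth(\alpha \xi) \, d\xi .
\]
Subtract the same expression for $\alpha = \pi$, set $r' = r$, and integrate in $r$, using $\int_0^\infty K_{i \xi}(r)^2 dr = \pi^2 / (4 \cosh \pi \xi)$. Since the Green function is the Laplace transform of the heat kernel, we obtain
\[
 \sqrt{\pi} \, I_\alpha = \int_0^\infty e^{-\tau} \tau^{-1/2} I_\alpha \, d\tau = \frac{1}{2} \int_0^\infty \bigl( \tanh(\pi \xi) \coth(\alpha \xi) - 1 \bigr) d\xi ,
\]
and~\eqref{eq:a1} follows.

\section{Proof of Theorem~\ref{th:hear}}
\label{sec:hear}

Let $M$ be the boundary of a smooth bounded domain in $\R^3$. Denote by $H$ the mean of the principal curvatures ($H = 1$ for the unit ball), by $K$ their product, and put $Y = H^2 - K$. Then $Y \ge 0$, with equality exactly at umbilic points.

In this case $\Lambda$ is a classical elliptic pseudodifferential operator of order one~\cite{LU}. For a classical operator $A$ on $M$, let $\res A$ be its noncommutative residue. This is the integral over $M$ of an invariantly defined density, namely $(2 \pi)^{-2}$ times the integral over $|\xi| = 1$ of the term of degree $-2$ in the symbol of $A$. By~\cite{DG, W}, $Z(t)$ has a complete expansion in the terms $t^j$ ($j \ge -2$) and $t^j \log t$ ($j \ge 1$), and the coefficient of $t^j \log t$ is $(-1)^{j + 1} \res (\Lambda^j) / j!$. By~\cite{PS}, the coefficients of $t^{-2}$ and $t^{-1}$ are
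\begin{equation}
\label{eq:ps}
 a_2 = \frac{|M|}{2 \pi} \, , \qquad a_1 = \frac{1}{4 \pi} \int_M H .
\end{equation}
The second invariant below plays a role similar to that of the value of the zeta function at $-2$ in Edward's work on plane domains~\cite{E}.

\begin{proposition}
\label{prop:res}
We have
\[
 \res \Lambda = \frac{1}{32 \pi} \int_M H Y , \qquad \res (\Lambda^2) = \frac{1}{32 \pi} \int_M \bigl( |\nabla H|^2 + H^2 Y + Y^2 \bigr) .
\]
\end{proposition}

\begin{proof}
Let $M_r$ be the parallel surface at a small signed outward distance $r$, identified with $M$ along the normals, and let $\Lambda_r$ be the corresponding operator. In these coordinates $\Delta = \partial_r^2 + 2 H \partial_r + \Delta_{M_r}$. This leads to the Riccati equation
\begin{equation}
\label{eq:riccati}
 \Lambda_r^2 + \partial_r \Lambda_r + 2 H \Lambda_r + \Delta_{M_r} = 0
\end{equation}
modulo smoothing operators, which determines the symbol recursively, see~\cite{LU}.

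Let $w$ be the residue density of $\Lambda$ with respect to the area. Write $M$ as a graph over its tangent plane at $x$. By the recursion, $w(x)$ is a universal polynomial in the derivatives of the graph function of orders $j \ge 2$. It is invariant under $O(2)$. By scaling it has weight $3$, where a derivative of order $j$ has weight $j - 1$. The invariant cubic polynomials in second derivatives are spanned by $H^3$ and $H Y$. Products of a second and a third derivative have five indices, so they give no invariant. The only invariant linear in fourth derivatives is the bi-Laplacian, which is a multiple of $\Delta_M H$ up to cubic terms. Therefore
\[
 w = c_1 H^3 + c_2 H Y + c_3 \Delta_M H .
\]
We find the constants from three examples.

\emph{The ball.} Here $Z(t) = \sum_{n \ge 0} (2 n + 1) e^{-t n}$ has no logarithmic terms, so $c_1 = 0$.

\emph{The cylinder of radius $1$.} For a harmonic function $u(r) e^{i m \theta + i k z}$, the quantity $\gamma = r u' / u$ satisfies $r \gamma' + \gamma^2 = \varrho^2$, where $\varrho^2 = m^2 + k^2 r^2$. At $r = 1$ it is the symbol of $\Lambda$. Put $s = k^2 r^2 / \varrho^2$, so that $r \varrho' = s \varrho$ and $r s' = 2 s (1 - s)$. Solving term by term, we get
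\[
 \gamma \sim \varrho - \frac{s}{2} + \Bigl( \frac{s}{2} - \frac{5 s^2}{8} \Bigr) \frac{1}{\varrho} + \Bigl( -\frac{s}{2} + \frac{9 s^2}{4} - \frac{15 s^3}{8} \Bigr) \frac{1}{\varrho^2} + \dots
\]
The averages of $s$, $s^2$, $s^3$ over the circle $m^2 + k^2 = 1$ are $\frac{1}{2}$, $\frac{3}{8}$, $\frac{5}{16}$. So the last bracket has average $\frac{1}{128}$, and $w = \frac{1}{256 \pi}$. Since $H Y = \frac{1}{8}$, we have $c_2 = \frac{1}{32 \pi}$.

\emph{An almost flat graph.} For the region $x_3 < \varepsilon f(x_1, x_2)$, the derivative of $\Lambda$ at $\varepsilon = 0$ is $-\operatorname{div} f \nabla - |D| f |D|$, where $|D| = (-\Delta)^{1/2}$ in $\R^2$, see~\cite{CS}. For a Fourier mode $f = e^{i \eta \cdot x}$, its symbol is $f(x) ((\xi + \eta) \cdot \xi - |\xi + \eta| |\xi|)$. The average of $|\xi + \eta|$ over the circle $|\xi| = \varrho$ is
\[
 \varrho + \frac{|\eta|^2}{4 \varrho} + \frac{|\eta|^4}{64 \varrho^3} + \dots
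\]
Hence, to first order in $\varepsilon$, we have $w = -\varepsilon \Delta^2 f / (128 \pi)$, while $H = -\varepsilon \Delta f / 2$. This gives $c_3 = \frac{1}{64 \pi}$.

We have shown that
\[
 w = \frac{1}{32 \pi} \Bigl( H Y + \frac{1}{2} \Delta_M H \Bigr) ,
\]
and the first formula follows. Differential operators have zero residue, so~\eqref{eq:riccati} implies that
\[
 \res (\Lambda^2) = -\frac{d}{dr} \Big|_{r = 0} \res \Lambda_r - 2 \int_M H w .
\]
Along the parallel surfaces, the derivative of each principal curvature is minus its square. Thus $H' = -H^2 - Y$ and $Y' = -4 H Y$, while the area element has logarithmic derivative $2 H$. It follows that $\frac{d}{dr} \int_{M_r} H Y = -\int_{M_r} (3 H^2 Y + Y^2)$. Consequently,
\[
 32 \pi \res (\Lambda^2) = \int_M \bigl( 3 H^2 Y + Y^2 - 2 H^2 Y - H \Delta_M H \bigr) ,
\]
and it remains to integrate by parts.
\end{proof}

Suppose now that the smooth domain has the same spectrum as a convex polyhedron $\Omega$. By Theorem~\ref{th:trace}, $Z(t)$ has no term $t^2 \log t$. By Proposition~\ref{prop:res}, $Y = 0$ on $M$, so every component of $M$ is a round sphere. Let $r_0$ be the radius of the outer one, and let $r_1, \dots, r_m$ ($m \ge 0$) be the other radii. By~\eqref{eq:ps},
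\begin{equation}
\label{eq:spheres}
 a_1 = r_0 - r_1 - \dots - r_m \le (r_0^2 + r_1^2 + \dots + r_m^2)^{1/2} = \sqrt{a_2 / 2} .
\end{equation}

On the other hand, the function $c$ in~\eqref{eq:a1} is strictly convex, $c(\pi) = 0$, and
\[
 c'(\pi) = -\frac{1}{\pi} \int_0^\infty \frac{2 \xi}{\sinh 2 \pi \xi} \, d\xi = -\frac{1}{8 \pi} \, .
\]
Hence $c(\alpha) > (\pi - \alpha) / (8 \pi)$ for $\alpha < \pi$. Minkowski's inequality for convex bodies (see~\cite{Sch}) states that the total mean curvature $\frac{1}{2} \sum_F (\pi - \alpha_F) |F|$, with the sum taken over the edges, is at least $\sqrt{4 \pi |\partial\Omega|}$. By~\eqref{eq:a1},
\[
 a_1 > \frac{1}{4 \pi} \sqrt{4 \pi |\partial\Omega|} = \sqrt{a_2 / 2} .
\]
This contradicts~\eqref{eq:spheres}, and Theorem~\ref{th:hear} is proved. \qed

\section{Further properties of heat traces}
\label{sec:further}

We first check that faces of low dimension do contribute to~\eqref{eq:main}.

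\begin{proposition}
\label{prop:examples}
\textup{(a)} For a cuboid in $\R^d$ and $1 \le k \le d - 1$, the coefficient $a_k$ is a positive multiple of the $k$-th elementary symmetric polynomial of the side lengths.

\textup{(b)} For a right prism in $\R^3$ over a polygon with angles $\theta_i$, we have
\[
 a_0 = \sum_i \frac{\pi^2 - \theta_i^2}{12 \pi \theta_i} \, .
\]

\textup{(c)} There are two convex polyhedra in $\R^3$ with the same surface area and, for each angle, the same total length of edges with that angle, but with different values of $a_0$.
\end{proposition}

\begin{proof}
(a) For a product of intervals, $m_s$ is the convolution of the corresponding measures for the factors. The proof of~\eqref{eq:ms} is valid in dimension one. For an interval of length $l$ it gives $m_s = l (4 \pi)^{-1/2} s^{-1} \delta_0 + \vartheta + O(s^a)$, with $\vartheta$ independent of $l$. The Neumann and Dirichlet traces show that $\vartheta$ has total mass $\frac{1}{2}$ and that $\vartheta(\{0\}) = -\frac{1}{2}$. On $(0, \infty)$ it is a limit of positive measures. So its moments of orders $0, \dots, d$ are positive, and the same is true of its convolution powers. Now use~\eqref{eq:ak}.

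(b) The Neumann and Dirichlet heat traces of the polygon both have the constant term $\sum_i (\pi^2 - \theta_i^2) / (24 \pi \theta_i)$, see~\cite{BS, NRS}. For an interval the constant terms are $\frac{1}{2}$ and $-\frac{1}{2}$. As in~\eqref{eq:ms}, no positive powers of time occur. Multiply the traces and apply~\eqref{eq:a0}.

(c) Take an octagon and a hexagon, obtained from rectangles by cutting off four and two corners at the angle $\frac{\pi}{4}$. Let their perimeters be $1 + 2 l$ and $1$, and form right prisms of heights $l$ and $2 l$ respectively. In both prisms, the edges with angle $\frac{3 \pi}{4}$ have total length $8 l$, and those with angle $\frac{\pi}{2}$ have total length $2 + 4 l$. The area of either base can be any sufficiently small positive number, so for small $l$ the surface areas can be made equal. By (b), the values of $a_0$ are $\frac{7}{18}$ and $\frac{4}{9}$.
\end{proof}

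Lemma~\ref{lem:glue} also applies to the operator studied in~\cite{K}. For Lipschitz domains, the first two terms of the following expansion were found in~\cite{BKS}.

\begin{proposition}
Let $\Omega \subset \R^d$, $d \ge 1$, be a polyhedron, and let $A$ be the operator $(-\Delta)^{\alpha/2}$, $0 < \alpha < 2$, in $\Omega$ with zero exterior condition. Then
\[
 \Tr e^{-t A} = \sum_F \kappa_\alpha(F) \, |F| \, t^{-\dim F / \alpha} + O(t^2) ,
\]
where $F$ runs over faces of dimensions $0, \dots, d$, and $\kappa_\alpha(F)$ depends only on $\alpha$ and the tangent cone along $F$.
\end{proposition}

\begin{proof}
Let $k_t^D$ be the heat kernel of the operator in $D$, and let $k_t$ be the free one. For $x$ in a compact subset of $U$, comparison of bridges of the symmetric stable process gives
\[
 0 \le k_t^D(x, x) - k_t^{D \cap U}(x, x) \le k_t(x, x) - k_t^U(x, x) \le C t^2 .
\]
The last step uses the strong Markov property: the process leaves $U$ before time $t$ with probability $O(t)$, and $k_s(y, x) \le C t$ for $y \notin U$ and $s \le t$. So Lemma~\ref{lem:glue} applies to $\mu_s^D = k^D_{s^\alpha}(x, x) dx$, with the class $O(s^{2 \alpha})$.
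\end{proof}

Proposition~\ref{prop:res} has two more consequences. First, equality in~\eqref{eq:spheres} forces $m = 0$. So a ball is determined by its Steklov spectrum among all smooth bounded domains in $\R^3$; in~\cite{PS} this was shown for connected boundaries. Second, \eqref{eq:main} has no term $t \log t$ even without convexity. So a smooth domain in $\R^3$ isospectral to any polyhedron satisfies $\int_M H Y = 0$, which rules out all domains with $H > 0$ other than balls.

We do not know whether Theorem~\ref{th:hear} holds for all non-convex polyhedra, or in higher dimensions. Domains with curved edges, also mentioned in~\cite{GLPS}, are not covered by our argument, which relies on exact scaling.

\end{document}
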